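# A short proof of the Crampin–Mestdag reduction and reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampin and Mestdag showed that a principal connection splits any invariant second-order system into a second-order equation on the orbit space, a covariant first-order equation in the adjoint bundle, and a reconstruction equation in the group. We prove their theorem in full without frames, quasi-velocities or Lie brackets. The proof rests on one observation: if $h$ is a horizontal curve, then so is $t\mapsto h(t+s)\exp(s\xi)$, for each fixed $s$ and $\xi$.

## 1. Introduction

Let $\Gamma$ be a second-order differential equation field that is invariant under a free and proper action of a Lie group $G$ on $M$. It descends to a vector field on $TM/G$. The main theorem of Crampin and Mestdag [2, Theorem 4] splits the equation for the integral curves of this field in two, and recovers the integral curves of $\Gamma$ from the solutions. No Lagrangian is assumed.

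The splitting uses the tangent lift of a principal connection. This lift goes back to Kobayashi [6] and Vilms [10], and is called the Vilms connection in [2]. The main difficulty is to show that the vertical component it defines is the covariant derivative in the adjoint bundle.

**Previous work.** The proof in [2] is a computation in adapted frames, and I know of no simpler proof in the literature. Frames and quasi-velocities are also used for Lagrangian systems in [9], and for general second-order systems in [4]. A frame-free form of the reduced equations appears in [3], but it requires a Lagrangian.

The closest intrinsic result is due to Cendra, Marsden and Ratiu [1]; see also [5, §2.3]. Using covariant derivatives, they identify $T^{(2)}M/G$ with the fibre product of $T^{(2)}(M/G)$ and two copies of the adjoint bundle. This yields reduced equations of the same shape, but they still have to be compared with the Vilms splitting. We do not use this isomorphism.

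**What is new.** The theorem is that of [2]; the contribution is its proof. The new step is the use of the family $h(t+s)\exp(s\xi)$, which identifies the vertical component by a single differentiation.

| Step | In [2] | Here |
|---|---|---|
| Constructing the splitting | Two lifted connections, the calculus of complete lifts, and diagrams of exact sequences | One chart formula |
| Identifying the vertical equation | Moving and body-fixed frames, differential equations for their transition matrix, structure constants, quasi-velocities, and evaluation of a Coriolis term | Differentiating one family of horizontal curves |
| Reconstruction | A first-order reconstruction theorem on $TM\to TM/G$, and a computation of horizontal lifts there | The product rule on $M$ |

Writing a curve as a horizontal curve times a curve in $G$ is the classical method of reconstruction [8], also used in [2].

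We use no result of [2]. Besides the basic definitions for principal bundles, we need one textbook fact: a curve in the base has a unique horizontal lift through any point above it, defined on the same interval [7, Ch. II, Prop. 3.1]. The group need not be connected.

## 2. Definitions and statement

Everything is smooth, and curves are defined on an open interval.

### The bundles

Let $\pi:M\to B=M/G$ be a right principal $G$-bundle, and let $\tau:TM\to M$ be the tangent projection. The actions on $M$, $TM$ and $TTM$ are written by juxtaposition. For $\xi$ in the Lie algebra $\mathfrak g$, put $\xi_M(m)=\frac{d}{ds}\big|_0\,m\exp(s\xi)$.

For a curve $g$ in $G$, let $\theta(\dot g)=\dot g g^{-1}$ be the right translate of $\dot g$ to $\mathfrak g$. For any curve $h$ in $M$, the product rule reads

$$
\frac{d}{dt}(hg)=\big(\dot h+\theta(\dot g)_M(h)\big)g. \tag{1}
$$

Let $p:TM\to E=TM/G$ be the quotient map. It is a submersion, and it maps each $T_mM$ linearly and isomorphically onto the fibre $E_{\pi(m)}$. Define $\varrho:E\to TB$ by $\varrho\circ p=T\pi$. The kernel of $\varrho$ is the adjoint bundle $\bar{\mathfrak g}$, whose elements we write as

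$$
[m,\xi]=p(\xi_M(m)).
$$

The kernel of $T\varrho$ at $\tilde w\in E$ consists of the vectors $\frac{d}{dr}\big|_0(\tilde w+r\bar\eta)$, with $\bar\eta\in\bar{\mathfrak g}$ over the same point of $B$. We identify such a vector with $\bar\eta$.

### The connection

Fix a principal connection form $\varpi$. Its vertical projection is $\omega(w)=\varpi(w)_M(\tau w)$. It induces maps $\bar\omega:E\to\bar{\mathfrak g}$ and $\bar\gamma:TB\to E$ by

$$
\bar\omega(pw)=p(\omega w),\qquad \bar\gamma(T\pi\,w)=p(w-\omega w).
$$

Let $\bar\xi$ be a curve in $\bar{\mathfrak g}$ over a curve $\bar c$ in $B$. Choose a horizontal lift $h$ of $\bar c$ and write $\bar\xi=[h,\xi]$. The covariant derivative of $\bar\xi$ is

$$
\frac{D\bar\xi}{Dt}=[h,\dot\xi]. \tag{2}
$$

This is independent of $h$, because two horizontal lifts differ by a constant element of $G$.

### The Vilms projection

In a chart, write points of $TM$ as $(q,w)$ and tangent vectors to $TM$ as $(q,w;a,b)$. The canonical involution is $\sigma(q,w;a,b)=(q,a;w,b)$. The Vilms projection is $\omega^C=\sigma\circ T\omega\circ\sigma$, that is,

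$$
\omega^C(q,w;a,b)=\big(q,w;\ \omega_q a,\ (\partial_w\omega)_q\,a+\omega_q b\big), \tag{3}
$$

where $\partial_w\omega$ is the directional derivative of the matrix function $q\mapsto\omega_q$.

We check that it induces a projection on $TE$. Take a chart in which $\pi$ is a linear projection, with kernel $K$. Every $\omega_q$ is a projection onto $K$, so $\partial_w\omega$ takes values in $K$ and vanishes on $K$. Hence (3) is a linear projection onto $\{a,b\in K\}=\ker TT\pi$. In particular, it fixes $\ker Tp$ pointwise. It commutes with $G$, because $\sigma$ and $T\omega$ do.

Two vectors have the same image under $Tp$ exactly when one is a $G$-translate of the other plus an element of $\ker Tp$. Therefore

$$
\bar\omega'\circ Tp=Tp\circ\omega^C \tag{4}
$$

defines a projection $\bar\omega'$ of each tangent space of $E$ onto $Tp(\ker TT\pi)=\ker T\varrho$. We regard its values as elements of $\bar{\mathfrak g}$.

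### The theorem

Let $\Gamma$ be a $G$-invariant vector field on $TM$ that is of second order, meaning that $T\tau(\Gamma(w))=w$ for all $w\in TM$. Define $\bar\Gamma_1:E\to TE$ and $\bar\Gamma_2:E\to TTB$ by

$$
\bar\Gamma_1\circ p=Tp\circ\Gamma,\qquad \bar\Gamma_2=T\varrho\circ\bar\Gamma_1 .
$$

**Theorem** (Crampin–Mestdag). *Let $\bar\xi$ be a curve in $\bar{\mathfrak g}$ over a curve $\bar c$ in $B$, and put $\tilde v=\bar\xi+\bar\gamma(\dot{\bar c})$. Let $h$ be a horizontal lift of $\bar c$, write $\bar\xi=[h,\xi]$, and put $u=\dot h+\xi_M(h)$.*

**(a) Reduction.** *The curve $\tilde v$ is an integral curve of $\bar\Gamma_1$ if and only if*

$$
\ddot{\bar c}=\bar\Gamma_2(\tilde v),\qquad
\frac{D\bar\xi}{Dt}=\bar\omega'\big(\bar\Gamma_1(\tilde v)\big). \tag{R}
$$

**(b) Reconstruction.** *The curve $u$ is a lift of $\tilde v$ that is horizontal for $\tau^*\varpi$. For a curve $g$ in $G$, the curve $v=ug$ is an integral curve of $\Gamma$ if and only if (R) holds and*

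$$
\theta(\dot g)=\xi. \tag{G}
$$

**(c) Converse.** *Every integral curve $v$ of $\Gamma$ arises in this way. Precisely, put $c=\tau v$, $\bar c=\pi c$ and $\bar\xi=\bar\omega(pv)$. Take any horizontal lift $h$ of $\bar c$, define $\tilde v$, $\xi$ and $u$ as above, and define $g$ by $c=hg$. Then $v=ug$, the curve $pv=\tilde v$ is an integral curve of $\bar\Gamma_1$, and (R) and (G) hold.*

## 3. Proof

**Lemma.** *Let $h$ be a horizontal curve in $M$, let $\xi$ be any curve in $\mathfrak g$, and put $u=\dot h+\xi_M(h)$. Then*

$$
\bar\omega'\big(Tp(\dot u)\big)=[h,\dot\xi].
$$

*Proof.* Suppose first that $\xi$ is constant. Near $s=0$, define

$$
F(s,t)=h(t+s)\exp(s\xi).
$$

Subscripts on $F$ denote partial derivatives. We have $F_s(0,t)=u(t)$. For fixed $s$, the curve $t\mapsto F(s,t)$ is $h$ shifted in time and translated by a fixed element of $G$. It is therefore horizontal, so $\omega_FF_t=0$ identically. In a chart, $\dot u=(F,F_s;F_t,F_{st})|_{s=0}$, and (3) gives

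$$
\omega^C(\dot u)=\big(F,F_s;\ \omega_FF_t,\ \partial_s(\omega_FF_t)\big)\big|_{s=0}=0 .
$$

For general $\xi$, put

$$
U(t,r)=\dot h(t)+\xi(r)_M(h(t)).
$$

Then $u(t)=U(t,t)$, so $\dot u=\partial_tU+\partial_rU$ at $r=t$. By the constant case and (4), $\bar\omega'\circ Tp$ kills $\partial_tU$. Since

$$
p\,U(t,r)=p(\dot h(t))+[h(t),\xi(r)],
$$

the vector $Tp(\partial_rU)$ at $r=t$ is the element $[h,\dot\xi]$ of $\ker T\varrho$, which $\bar\omega'$ fixes. ∎

*Proof of the theorem.* By the definitions, $pu=\tilde v$ and $\varrho\tilde v=\dot{\bar c}$.

**(a)** Since $\bar\omega'$ is a projection onto $\ker T\varrho$, two tangent vectors at a point of $E$ are equal if and only if they have the same images under $T\varrho$ and $\bar\omega'$. By the Lemma and (2), the images of $\dot{\tilde v}$ are

$$
T\varrho(\dot{\tilde v})=\ddot{\bar c},\qquad
\bar\omega'(\dot{\tilde v})=\frac{D\bar\xi}{Dt}.
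$$

The images of $\bar\Gamma_1(\tilde v)$ are the right-hand sides of (R). This proves (a).

**(b)** The first assertion holds because $pu=\tilde v$ and $(\tau^*\varpi)(\dot u)=\varpi(\dot h)=0$.

Two tangent vectors at a point of $TM$ are equal if and only if they have the same images under $Tp$ and $T\tau$. Indeed, $\ker T\tau$ is tangent to a fibre $T_mM$, on which $p$ is linear and injective. We apply this to $\dot v$ and $\Gamma(v)$.

Since $pv=\tilde v$, their images under $Tp$ are $\dot{\tilde v}$ and $\bar\Gamma_1(\tilde v)$. By (a), these agree exactly when (R) holds. Since $\tau v=hg$, formula (1) and the second-order condition give

$$
T\tau(\dot v)=\big(\dot h+\theta(\dot g)_M(h)\big)g,\qquad
T\tau(\Gamma(v))=v=\big(\dot h+\xi_M(h)\big)g .
$$

The action is free, so these agree exactly when (G) holds.

**(c)** The second-order condition gives $v=\dot c$. By (1),

$$
v=\big(\dot h+\theta(\dot g)_M(h)\big)g .
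$$

Applying $\bar\omega\circ p$ gives $\bar\xi=[h,\theta(\dot g)]$. Thus $\xi=\theta(\dot g)$ and $v=ug$. The remaining assertions follow from (b) and (a). ∎

## 4. Remarks

The proof is complete. These remarks relate it to the presentation in [2].

### 4.1 The definitions agree with those of [2]

Our $\pi$, $p$, $h$, $u$ and $D/Dt$ are written there as $\pi^M$, $\pi^{TM}$, $\bar c^{\,\gamma}$, $\tilde v^{\gamma}$ and $D^A/Dt$.

In [2], the right splitting $\gamma^C$ of the Vilms connection satisfies $\omega^C=\mathrm{id}-\gamma^C\circ TT\pi$. A splitting $\gamma'$ is then defined by $\gamma^C=\gamma^V\circ\gamma'$, where $\gamma^V$ is a right inverse of $Tp$. Applying $Tp$ gives $\gamma'=Tp\circ\gamma^C$. The associated vertical projection therefore satisfies

$$
(\mathrm{id}-\gamma'\circ T\varrho)\circ Tp
=Tp\circ(\mathrm{id}-\gamma^C\circ TT\pi)=Tp\circ\omega^C .
$$

This is our definition (4).

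Formula (2) is recorded in [2] as the value of $D^A/Dt$ along a horizontal lift. Along an arbitrary lift $c$ there is an extra term, the Lie bracket of $\varpi(\dot c)$ with $\xi$. The arXiv version of [2] prints this term with a minus sign. For a right action the sign is plus [5, §2.3], as in the final coordinate equation of [2, §4]. The term vanishes along horizontal lifts, so it never enters our argument.

### 4.2 The three-part decomposition of $\Gamma$

Crampin and Mestdag also decompose $\Gamma$ into three invariant parts. This follows from the chain rule.

Let $v$ be the integral curve with $v(0)=w\in T_mM$. Choose $h(0)=m$, so that $g(0)=e$ and $\xi(0)=\varpi(w)$. Differentiating $v(t)=U(t,t)g(t)$ at $t=0$ gives

$$
\Gamma(w)=\partial_tU(0,0)+\partial_rU(0,0)+\varpi(w)_{TM}(w),
$$

where $\eta_{TM}$ denotes the fundamental field of $\eta\in\mathfrak g$ on $TM$.

The first term is killed by $\omega^C$ and projects to $\ddot{\bar c}(0)$, so it is the Vilms horizontal lift of $\bar\Gamma_2(pw)$. The second is the vertical lift to $w$ of $\dot\xi(0)_M(m)$, where $[m,\dot\xi(0)]=\bar\omega'(\bar\Gamma_1(pw))$. The third does not depend on $\Gamma$. In the notation of [2], this is

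$$
\Gamma=\gamma^C(\Gamma_2)+\gamma^V(\omega'(\Gamma_1))+\omega^V(\Gamma).
$$

Replacing $w$ by $wk$, with $k\in G$, replaces $U$ by $Uk$ and $g$ by $k^{-1}gk$. Hence each term is $G$-invariant.

### 4.3 Where the second-order condition enters

The identity $\bar\omega'(\dot{\tilde v})=D(\bar\omega\tilde v)/Dt$ is false for general curves $\tilde v$ in $E$.

For example, let $G=\mathbb R$ act on $\mathbb R^3$ by translation in $z$, with $\varpi=dz+x\,dy$. Let $w(t)=\partial_y-t\,\partial_z$ at the point $(t,0,0)$, and put $\tilde v=pw$. Each $w(t)$ is horizontal, so $\bar\omega\tilde v=0$. However, (3) with $a=\partial_x$ and $b=-\partial_z$ gives $\bar\omega'(\dot{\tilde v})=p(-\partial_z)\neq0$.

The curves in the theorem satisfy $\varrho\tilde v=\dot{\bar c}$, and this one does not. That condition is what allows the horizontal part of $u$ to be produced by the time shift $h(t+s)$.
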